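\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\FMC}{\mathit{FMC}}
\newcommand{\Out}{\mathit{Out}}

\begin{document}
\title{A Simple Construction of Weight Tolerant Subgraphs\\
for Single Source Shortest Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider subgraphs of an integer weighted directed graph that retain all
distances from a source whenever the edge weights are raised by nonnegative
integers of total at most $k$. Chakraborty and Das showed how to compute such
a subgraph, with in-degrees at most $\mathrm{e}\cdot(k-1)!\,2^k$, in
$O(k^km^2n)$ time.

We give a short, self-contained proof of their theorem. The main observation
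is that raising the weight of an edge by $c$ accounts for at most $c$ edges
of a cut in an unweighted layered graph, so a single chain of minimum cuts
handles all increments at once. The proof also improves the in-degree to
$2^{k+1}$ and the time to $O(n+k2^km^2)$. The resulting size $O(2^kn)$ matches
the known lower bound up to a constant factor.
\end{abstract}

\section{Introduction}
A shortest path tree describes the best routes from a source with fewer than
$n$ edges, but it may stop doing so as soon as the network changes. If links
can fail, there is no sparse substitute: keeping exact distances after one
edge failure may take $\Omega(n^2)$ edges~\cite{DTCR08}. Chakraborty and
Das~\cite{CD17} proposed a milder model, in which links only become slower
and the total slowdown is bounded.

Throughout, $G$ is a directed graph with $n$ vertices, $m$ edges, a source $s$
and weights $w:E(G)\to\mathbb{Z}$. Weights may be negative. As is implicit
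in~\cite{CD17}, there is no negative cycle, so that distances are defined.

\begin{definition}[\cite{CD17}]
Fix an integer $k\ge1$. An \emph{increment} is a function
$I:E(G)\to\{0,1,2,\dots\}$ whose values sum to at most $k$. A spanning subgraph
$H$ of $G$ is a \emph{$k$-Weight Tolerant Shortest-path Subgraph ($k$-WTSS)} if
\[
\dist_{H,w+I}(s,v)=\dist_{G,w+I}(s,v)
\quad\text{for every increment $I$ and every vertex $v$.}
\]
\end{definition}

The main theorem of~\cite{CD17} constructs, in $O(k^km^2n)$ time, a $k$-WTSS
whose in-degrees are at most $\mathrm{e}\cdot(k-1)!\,2^k$, where $\mathrm{e}$
is Euler's number. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Given $G$, $w$, $s$ and an integer $k\ge1$, one can compute in $O(n+k2^km^2)$
time a $k$-WTSS of $G$ in which every vertex has in-degree at most $2^{k+1}$.
In particular, it has at most $2^{k+1}n$ edges.
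\end{theorem}

For every $k\ge1$ we have $2^{k+1}\le\mathrm{e}\cdot(k-1)!\,2^k$ and
$k2^k\le2k^k$, so this contains the theorem of~\cite{CD17}, including its
running time. Some graphs need $\Omega(2^kn)$ edges~\cite{BCR18,CD17}. Hence
Theorem~\ref{thm:main} also closes, up to a constant factor, the gap left open
in~\cite{CD17}.

\subsection{Related works}
Baswana, Choudhary and Roditty~\cite{BCR18} showed that in-degree $2^k$
suffices to preserve reachability from a source under $k$ edge failures. Their
tool is a chain of farthest min-cuts whose sizes at most double at each step.
Chakraborty and Das~\cite{CD17} build such a chain in the subgraph of shortest
paths, delete each of its cuts in turn, and recurse. This produces up to
$\mathrm{e}\cdot(k-1)!$ subgraphs. Their analysis imports four lemmas
from~\cite{BCR18}, proves a lemma on disjoint shortest paths, and treats three
types of paths separately. They also note that in-degree $2^{k+1}$ suffices in
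the special case where paths of different weights lie in disjoint subgraphs. We
know of no other proof of their theorem.

Several of our ingredients come from earlier work. The chain of cuts in
Section~\ref{sec:cuts}, with its degree reduction and doubling bound, is that
of~\cite{BCR18}. Lemma~\ref{lem:cuts} is a variant of a theorem of Hoppenworth,
Saranurak and Wang~\cite[Theorem~6.1]{HSW25}, that one cut of bounded size
contains all small important cuts. We prove it directly, by an uncrossing
argument of the kind used for important separators~\cite{Marx06}. Deleting one
unneeded edge at a time follows the treatment of reachability by Lokshtanov,
Misra, Saurabh and Zehavi~\cite{LMSZ19}.

Our layered graph is a time-expanded network, and cuts of such networks defined
by vertex potentials go back to Ford and Fulkerson~\cite{FF58}. Bil\`o
\emph{et al.}~\cite[Section~4]{BCC22} combined layered graphs with the result
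of~\cite{BCR18} to preserve distances of bounded stretch under edge failures.
There, a failed edge is paid for in every layer. What we add is
Lemma~\ref{lem:layers}, in which each unit of increment is paid for only once.

\subsection{Our technique}
It is enough to find, for a given vertex $t$, a short list containing every
edge into $t$ that some increment makes indispensable. Any other edge into $t$
can be deleted, and we repeat until all in-degrees are small.

After reweighting, only paths of weight between $0$ and $k$ matter. We take
$k+1$ copies of each vertex, recording the weight still to be travelled. If an
increment makes an edge $e$ indispensable, we put one more unit on $e$. The
resulting distances define a cut of size at most $k+2$ in the layered graph,
and a copy of $e$ can be reached without crossing this cut. In any graph, at
most $2^{k+1}$ edges into the sink can be reached in this way. The only outside
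tools we use are the Bellman--Ford and Ford--Fulkerson algorithms.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls farthest min-cuts.
Section~\ref{sec:cuts} proves the statement about unweighted graphs, and
Section~\ref{sec:local} shows which edges may be deleted.
Section~\ref{sec:main} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\paragraph*{Notations:}
Graphs are directed and may have parallel edges. Paths are simple. Arithmetic
on weights takes unit time.
\begin{itemize}
\item $\dist_{G,w}(u,v)$: the least $w$-weight of a $u$--$v$ path in $G$, or
$\infty$ if there is none.
\item $w(P)$, $P[u,v]$: the weight of a path $P$, and its part from $u$ to $v$.
\item $G-e$: the graph $G$ without the edge $e$.
\item $|D|$: the number of vertices plus the number of edges of a graph $D$.
\item $d(X)$: the number of edges \emph{leaving} a vertex set $X$, that is,
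with tail in $X$ and head outside $X$.
\item $\Out(X)$: the set of heads of the edges leaving $X$.
\end{itemize}

\subsection{Max-flow and farthest min-cut}
Let $D$ be an unweighted graph with a root $r$ and a sink $z\ne r$. A
\emph{cut} is a vertex set $X$ with $r\in X$ and $z\notin X$, and its
\emph{size} is $d(X)$. Unions and intersections of cuts are cuts. Comparing the
contribution of each edge to the two sides gives the submodular inequality
\[
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).
\]

\begin{lemma}[\cite{FF62}]\label{lem:ff}
Let $S$ be a cut. Among the cuts that contain $S$ and have minimum size subject
to this, there is one that contains all the others. This \emph{farthest
min-cut} $\FMC(S)$ can be computed in $O((d(S)+1)|D|)$ time.
\end{lemma}

To compute it, find a maximum flow from $S$ to $z$ with unit capacities, using
at most $d(S)$ augmentations, and take the vertices that cannot reach $z$ in
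the residual graph.

Let $A=\FMC(S)$. If a cut $X$ is not contained in $A$, then $X\cup A$ is a cut
properly containing $A$, so $d(X\cup A)>d(A)$. By submodularity,
\begin{equation}\label{eq:uncross}
d(X\cap A)<d(X)\qquad\text{for every cut }X\not\subseteq A.
\end{equation}

\section{A Chain of Farthest Min-cuts}\label{sec:cuts}
\begin{definition}
Let $h\ge0$ be an integer. An edge $(y,z)$ into the sink is \emph{$h$-exposed}
if some cut of size at most $h+1$ contains all the vertices of some $r$--$y$
path.
\end{definition}

\begin{lemma}\label{lem:cuts}
Suppose $r$ has out-degree $1$. In $O(2^h|D|)$ time one can compute a list of
at most $2^h$ edges that includes every $h$-exposed edge.
\end{lemma}

\begin{proof}
We may assume that every vertex $v\neq z$ has out-degree at most $2$. Indeed,
if $v$ has out-degree $q>2$, replace it by a path on $q$ vertices. Let the
edges into $v$ enter the first of them, and give each of them one of the edges
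out of $v$. Doing this for all such $v$ multiplies $|D|$ by at most a constant.
Exposed edges stay exposed, since replacing $v$ by its whole path in a cut does
not change the edges leaving that cut.

Starting from $S_0=\{r\}$, define the cuts
\[
A_i=\FMC(S_i),\qquad S_{i+1}=(A_i\cup\Out(A_i))\setminus\{z\}.
\]
Then $A_0\subseteq A_1\subseteq\dots\subseteq A_h$. Our list consists of the
edges from $A_h$ to $z$.

\emph{The list is short.} Suppose $b$ edges go from $A_i$ to $z$. Every other
edge leaving $S_{i+1}$ starts in $\Out(A_i)\setminus\{z\}$, a set of at most
$d(A_i)-b$ vertices. Hence $d(S_{i+1})\le b+2(d(A_i)-b)\le2d(A_i)$. As
$d(S_0)=1$, induction gives $d(A_i)\le d(S_i)\le2^i$. So the list has at most
$2^h$ edges, and by Lemma~\ref{lem:ff} the total time is $O(2^h|D|)$.

\emph{The list is complete.} Let $(y,z)$ be an edge with $y\notin A_h$, and let
$R$ be any cut containing an $r$--$y$ path. For each $i<h$, this path starts in
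$A_i$ and ends outside it. Its first vertex outside $A_i$ lies in
$R\cap S_{i+1}$, and so $R\cap A_{i+1}\not\subseteq A_i$. Also
$R\not\subseteq A_h$, because $y\in R$. Applying~\eqref{eq:uncross} to each of
these non-inclusions gives
\[
1\le d(R\cap A_0)<d(R\cap A_1)<\dots<d(R\cap A_h)<d(R),
\]
where the first inequality holds because $z$ is reachable from $r$. Thus
$d(R)\ge h+2$, and $(y,z)$ is not $h$-exposed.
\end{proof}

\section{Critical Edges and Locality Lemma}\label{sec:local}
We return to the weighted graph $G$. Whether an edge can be deleted depends
only on the distance to its head. This is a one-edge form of the locality
lemmas of~\cite{BCR18,CD17}.

\begin{definition}
An edge $e$ with head $t$ is \emph{critical} in $G$ if
$\dist_{G-e,w+I}(s,t)>\dist_{G,w+I}(s,t)$ for some increment $I$.
\end{definition}

\begin{lemma}[Locality Lemma]\label{lem:local}
If $e$ is not critical in $G$, then $G-e$ is a $k$-WTSS of $G$.
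\end{lemma}

\begin{proof}
Let $t$ be the head of $e$. Fix an increment $I$ and a shortest $s$--$v$ path
$P$ under $w+I$. If $P$ uses $e$, replace $P[s,t]$ by an $s$--$t$ path of the
same weight in $G-e$, which exists because $e$ is not critical. Since $P[t,v]$
avoids $e$, this gives an $s$--$v$ walk in $G-e$ with the weight of $P$.
Removing cycles from the walk does not increase its weight.
\end{proof}

Increments of $G$ restrict to increments of its subgraphs. Therefore a $k$-WTSS
of a $k$-WTSS of $G$ is a $k$-WTSS of $G$, and the lemma may be applied
repeatedly.

\section{Construction of $k$-WTSS}\label{sec:main}
We first normalize the input.

\begin{assumption}\label{asm}
No edge enters $s$, all weights are nonnegative integers, and
$\dist_{G,w}(s,v)=0$ for every vertex $v$.
\end{assumption}

To arrange this, discard the edges into $s$ and the vertices unreachable from
$s$. No path from $s$ uses them, and the vertices can be restored at the end as
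isolated vertices. Next compute $\pi(v)=\dist_{G,w}(s,v)$ by the Bellman--Ford
algorithm and, as in~\cite{Johnson77}, give each edge $f=(u,v)$ the new weight
$w(f)+\pi(u)-\pi(v)\ge0$. Under any increment, this changes the weight of every
$s$--$v$ path by the same amount $-\pi(v)$. So Assumption~\ref{asm} now holds,
and the same subgraphs are $k$-WTSSs as before. Taking $I=0$ shows that every
$k$-WTSS inherits the assumption.

\subsection{Description of the algorithm}
For a vertex $t\ne s$ we define an unweighted \emph{layered graph} $D_t$. It
has a root $r$ and a vertex $(v,i)$ for each $v\in V(G)$ and $0\le i\le k$,
except that all the pairs $(t,i)$ denote one vertex, the sink $z$. Its edges
are:
\begin{itemize}
\item the \emph{ladder} $r\to(s,0)\to(s,1)\to\dots\to(s,k)$;
\item for each edge $f=(u,v)$ of $G$ with $u\ne t$ and each integer
$0\le i\le k-w(f)$, a \emph{copy} $f_i$ of $f$, going from $(u,i+w(f))$ to
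$(v,i)$.
\end{itemize}
The root has out-degree $1$. One should read $(v,i)$ as being at $v$ with
weight $i$ still to travel.

\paragraph*{Algorithm.}
While some vertex $t$ has in-degree greater than $2^{k+1}$ in the current
graph:
\begin{enumerate}
\item Build $D_t$ from the current graph.
\item Compute the list of Lemma~\ref{lem:cuts} for $D_t$, with $h=k+1$.
\item Delete one edge into $t$ that has no copy on the list.
\end{enumerate}
Output the remaining graph.

\subsection{Correctness proof}
\begin{lemma}\label{lem:layers}
Under Assumption~\ref{asm}, every critical edge $e$ into $t$ has a
$(k+1)$-exposed copy in $D_t$.
\end{lemma}

\begin{proof}
Let $I$ be an increment showing that $e$ is critical, and put $w'=w+I$. Let $P$
be a shortest $s$--$t$ path under $w'$, and let $j=w'(P)$. Every $s$--$t$ path
avoiding $e$ has $w'$-weight greater than $j$, so $P$ ends with $e$. Some
$s$--$t$ path has $w$-weight $0$, and hence $w'$-weight at most $k$. Thus
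\[
0\le w(P)\le j\le k.
\]
Obtain $J$ from $I$ by adding one unit on $e$, and let
$p(v)=\dist_{G,w+J}(s,v)$. Then $p(s)=0$. Moreover $p(t)>j$, since the paths
through $e$ have gained a unit and the others were already heavier than $j$.
So no pair $(t,i)$ satisfies the condition in
\[
R=\{r\}\cup\{(v,i): p(v)+i\le j\},
\]
and $R$ is a cut of $D_t$.

\emph{The cut has size at most $k+2$.} The only ladder edge that can leave $R$
is $(s,j)\to(s,j+1)$. A copy $f_i$ of an edge $f=(u,v)$ leaves $R$ exactly when
\[
j-p(v)<i\le j-p(u)-w(f).
\]
By the triangle inequality, the upper limit exceeds the lower one by
$p(v)-p(u)-w(f)\le J(f)$. So at most $J(f)$ copies of $f$ leave $R$, and
$d(R)\le1+\sum_fJ(f)\le k+2$.

\emph{The cut contains a path to the tail of $e_0$.} Climb the ladder from $r$
to $(s,w(P))$. This stays in $R$, because $w(P)\le j$. Then visit the vertices
$(v,w(P[v,t]))$, as $v$ runs along $P$. Their second coordinates lie between
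$0$ and $k$, consecutive ones are joined by copies of the edges of $P$, and the
last copy used is $e_0$. For $v\ne t$ the subpath $P[s,v]$ avoids $e$, so
\[
p(v)+w(P[v,t])\le w'(P[s,v])+w'(P[v,t])=j.
\]
Hence every vertex visited before $z$ lies in $R$, and $e_0$ is
$(k+1)$-exposed.
\end{proof}

In each iteration the list has at most $2^{k+1}$ entries, while more than
$2^{k+1}$ edges enter $t$. So Step~3 finds an edge to delete. By
Lemmas~\ref{lem:cuts} and~\ref{lem:layers}, that edge is not critical in the
current graph. By Lemma~\ref{lem:local}, the current graph remains a $k$-WTSS
of $G$, and therefore still satisfies Assumption~\ref{asm}. When the algorithm
stops, all in-degrees are at most $2^{k+1}$.

\subsection{Complexity analysis}
Discarding the unreachable vertices takes $O(n+m)$ time and leaves at most
$m+1$ vertices. The reweighting then takes $O(m^2)$ time, and $|D_t|=O(km)$.
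By Lemma~\ref{lem:cuts}, one iteration takes $O(k2^km)$ time. Each iteration
deletes an edge, so there are at most $m$ of them, and the total time is
$O(n+k2^km^2)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussion}
Chakraborty and Das~\cite{CD17} showed that weights and increments must both be
integral for sparse subgraphs to exist. The proof shows the role of each
condition. Integral weights allow us to form the layers. Integral increments
ensure that a half-open interval of length $J(f)$ contains at most $J(f)$
integers.

Applying Theorem~\ref{thm:main} to a $k$-WTSS shows that every
inclusion-minimal $k$-WTSS has in-degrees at most $2^{k+1}$. For $k\ge2$, the
lower bound construction of~\cite{CD17} forces in-degree at least
$\frac54\cdot2^k$. We leave open the determination of the best constant between
$\frac54$ and $2$.

\end{document}
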